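\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{conj}{Conjecture}[section]
\newtheorem{example}{Example}[section]

\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\gl}{\mathrm{GL}}
\newcommand{\ggl}{\mathfrak{gl}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\xx}{\mathscr{X}}
\newcommand{\bz}{\mathbf{Z}}
\newcommand{\bq}{\mathbf{Q}}
\newcommand{\baa}{\mathbf{A}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\vep}{\epsilon}

\title[Purity of affine Springer fibers for $\mathrm{GL}_4$]{A short proof of the purity of unramified affine Springer fibers for $\mathrm{GL}_{4}$}
\author{Claude}
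\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Chen's theorem that the truncated unramified affine Springer fibers for $\gl_4$ admit affine pavings. The proof is linear algebra on lattices and needs no discussion of root valuations. It gives one paving of the whole fiber, compatible with all the truncations.
\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $k$, of any characteristic, and put $\co=k[[\vep]]$ and $F=k((\vep))$. We view the affine Grassmannian $\xx$ of $\gl_d$ as the ind-variety of $\co$-lattices in $F^d$. To a regular semisimple $\gamma\in\ggl_d(F)$ with integral eigenvalues, Kazhdan and Lusztig \cite{kl} attach the affine Springer fiber
$$
\xx_\gamma=\{L\in\xx\mid \gamma L\subset L\}.
$$
The approach to the fundamental lemma in \cite{gkm1} depends on the following conjecture.

\begin{conj}[Goresky--Kottwitz--MacPherson]
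Every such $\xx_\gamma$ has pure cohomology.
\end{conj}

The usual way to prove purity is to find an \emph{affine paving}. This is a chain of closed subvarieties $\emptyset=Y_0\subset Y_1\subset\cdots$ exhausting the space, whose differences $Y_j\setminus Y_{j-1}$, the \emph{cells}, are affine spaces. On a variety of finite type the chain is required to be finite. Pavings were found by Goresky, Kottwitz and MacPherson \cite{gkm2} for equivalued elements, by Lucarelli \cite{luc} for unramified elements when $d=3$, and by Chen \cite{chen} for unramified elements when $d=4$. Outside the equivalued case, Iwahori orbits no longer cut out cells. Here is the reason, shown on a variant of \cite[Exemple 1.1]{chen}.

\begin{example}
Take $\gamma=\diag(\vep^2,\vep^4,0)$ and $D=\vep^{-2}\co^2$. The lattices
$$
N_x=\co(e_1+x\vep e_2)+\co\vep^2e_2\quad(x\in k),\qquad N_\infty=\vep\co^2
$$
are $\gamma$-stable and form a projective line. For $u\in D/N_x$, the lattice $N_x+\co(\vep^{-2}e_3+u)$ is $\gamma$-stable if and only if $\gamma u=0$. The solutions $u$ form a space of dimension $\dim D/(N_x+\gamma D)$, which is $6$ for $x=0$ and $5$ otherwise. Iwahori orbits cut the line at $x=\infty$, so the jump at $x=0$ makes one piece singular. Cutting the line at $x=0$ instead gives two copies of $\baa^6$.
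\end{example}

Since $k$ is algebraically closed, an unramified element is diagonalizable over $F$. We work in a basis of eigenvectors, so that
$$
\gamma=\diag(\gamma_1,\dots,\gamma_d),\qquad \gamma_j\in\co\text{ pairwise distinct}.
$$
The truncations $\xx_{\geq-m}=\{L\mid L\subset\vep^{-m}\co^d\}$ are formed in this basis, as they are in the precise form of Chen's theorem \cite[Th\'eor\`eme 3.11]{chen}. We prove the following.

\begin{thm}\label{main}
Let $d=4$. Then $\xx_\gamma$ has an affine paving in which $\xx_{\geq-m}\cap\xx_\gamma$ is a union of cells for every $m\in\bz$. In particular, each $\xx_{\geq-m}\cap\xx_\gamma$ admits an affine paving, and $\xx_\gamma$ is pure.
\end{thm}

The second sentence is Chen's theorem. In \cite{chen} a separate paving is built for each $m$.

The idea is as follows. Removing one coordinate presents a stratum of $\xx_\gamma$ as a family of vector spaces over the stable lattices $N$ contained in a lattice $D$ of rank three. The fiber over $N$ has dimension $\dim D/(N+\theta D)$, where $\theta$ is $\gamma$ minus the removed eigenvalue. So we need a paving of the base with this number constant on cells. When we remove a second coordinate, we meet two linear equations, one expressing stability and one coming from the bound $D$. Because $\theta$ and $\gamma$ differ by a scalar, one of them always implies the other; see \eqref{key}. What remains is an easy question in rank two.

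Several ingredients are due to Chen: the descent in rank through kernels of constant dimension \cite[\S3.1]{chen}, and the use of duality and of slices in rank three \cite[\S\S2.3--2.4]{chen}. The device of moving the base point in the apartment, which underlies Lemma \ref{gl2}, goes back to Lucarelli. We reprove what we need in terms of lattices. The new points are the identity \eqref{key} and the formulation of the rank two step for three arbitrary diagonal lattices. They replace the nonstandard pavings of affine Schubert varieties, the minimal form of $\gamma$, the analysis of the maximal parabolic subgroups of $\gl_3$, and the separate arguments for the two types of root valuations in $\gl_4$. The only result quoted in the construction is that every algebraic vector bundle on an affine space over a field is trivial \cite{quillen,suslin}.

\medskip
\textbf{Notation.} All varieties carry their reduced structure, and ``paving'' means affine paving. The standard basis of $F^d$ is $e_1,\dots,e_d$. A lattice is \emph{diagonal} if it has the form $\bigoplus_j\vep^{b_j}\co e_j$. Invertible diagonal matrices permute these lattices transitively and preserve $\xx_\gamma$.

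The \emph{type} $\lambda(L)=(\lambda_1\leq\dots\leq\lambda_d)$ of a lattice $L$ is defined by the existence of a basis $(f_j)$ of $\co^d$ such that $(\vep^{\lambda_j}f_j)$ is a basis of $L$. The \emph{degree} of $L$ is $\sum_j\lambda_j$. It is locally constant and takes countably many values, so pavings may be constructed one degree at a time. The sublattices of given degree of a lattice $B$ have a common colength $c$, and they form a closed subvariety of a Grassmannian of $B/\vep^cB$.

For a lattice $C$, put
$$
h_C(L)=\dim_k\,(L+C)/C.
$$
A paving of a subvariety of $\xx$ is \emph{adapted to $C$} if $h_C$ is constant on each cell.

\section{Stratifications of the affine Grassmannian}

By a \emph{stratification} we mean the partition into level sets of a $\bq$-valued function $f$ such that, in each degree, every set $\{f\geq s\}$ is closed, is of finite type, and meets finitely many level sets. A stratification restricts to any locally closed subvariety. Pavings of the strata, listed in each degree by decreasing value of $f$, combine to a paving of the whole space.

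\subsection{Removing a coordinate}

Let $V_i\subset F^d$ be the hyperplane spanned by the $e_j$ with $j\neq i$. We identify it with $F^{d-1}$, and we use the same letter for a diagonal matrix and for its restriction to $V_i$. Let $v_i(L)$ be the least valuation of the $i$-th coordinate of a vector of $L$. The sets $\{v_i\geq s\}$ are closed, and $\lambda_1=\min_iv_i$.

For $a\in\bz$ and a diagonal lattice $D$ of $V_i$, put
$$
E(i,a,D)=\{L\in\xx\mid L\subset D\oplus\vep^a\co e_i,\ v_i(L)=a\}.
$$

\begin{lem}\label{param}
\begin{enumerate}
\item Consider the vector bundle with fiber $D/N$ over the space of lattices $N\subset D$ of $V_i$. Its total space is isomorphic to $E(i,a,D)$ through
$$
(N,u)\longmapsto L=N+\co(\vep^ae_i+u),
$$
and $N=L\cap V_i$.
\item If $D\subset\vep^a\co^{d-1}$, then $\lambda(L)=(a,\lambda(N))$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Put $B=D\oplus\vep^a\co e_i$. A lattice $L\subset B$ lies in $E(i,a,D)$ exactly when $D\to B/L$ is onto. The kernel of this map is $N=L\cap V_i$. Let $u$ be the image of $-\vep^ae_i$ in $B/L\cong D/N$. This construction is inverse to the stated map. In each degree, both constructions are given by kernels and images of maps of vector bundles of constant rank, so both are morphisms.

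(2) Take a basis of $\co^{d-1}$ exhibiting the type of $N$, and add the vector $e_i+\vep^{-a}u$. This is a basis of $\co^d$ exhibiting the type of $L$, and $a\leq\lambda_1(N)$.
\end{proof}

We write $L=(N,u)$, and we also write $u$ for a lift of $u$ to $D$. For $x\in F$ and a diagonal lattice $B$ of $F^d$, the definition gives
\begin{align}
xe_i\in L&\iff \vep^{-a}x\in\co\ \text{ and }\ \vep^{-a}xu\in N,\label{lower}\\
L\subset B&\iff \vep^ae_i\in B,\ \ N\subset B\ \text{ and }\ u\in B.\label{upper}
\end{align}

\subsection{The pivot stratification}

The function $p=\min_i(v_i-i/d)$ takes values in $\frac1d\bz$ and satisfies $\lambda_1-1\leq p<\lambda_1$. The sets $\{p\geq s\}$ are closed, so $p$ defines a stratification of $\xx$. We have $p=a-i/d$ if and only if $v_i=a$, $v_j\geq a$ for $j<i$, and $v_j\geq a+1$ for $j>i$. The strata are therefore
$$
P_{i,a}=E(i,a,D_{i,a}),\qquad\text{where }\ D_{i,a}=\bigoplus_{j<i}\vep^a\co e_j\oplus\bigoplus_{j>i}\vep^{a+1}\co e_j.
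$$
By Lemma \ref{param}(2),
\begin{equation}\label{type}
\lambda(L)=(a,\lambda(N))\qquad\text{for }L=(N,u)\in P_{i,a}.
\end{equation}
In particular, $\xx_{\geq-m}$ is the union of the $P_{i,a}$ with $a\geq-m$.

\subsection{Passing to the dual}

Let $L^\vee$ be the dual of $L$ for the bilinear form $\sum_jx_jy_j$. Duality is an automorphism of $\xx$. It reverses inclusions, and $\lambda(L^\vee)=(-\lambda_d,\dots,-\lambda_1)$. It preserves $\xx_\gamma$, because $\gamma$ is a symmetric matrix.

\subsection{Partition into slices}

Let $d=3$. For $a\in\bz$ and $c\in\{0,1\}$, define the \emph{slice}
$$
S_a^c=\{L\in\xx\mid\lambda_1(L)=a,\ \lambda_2(L)\geq c\}.
$$

\begin{lem}\label{slices}
In each degree $\ell$, the sets $S_a^1$ and $(S_a^0)^\vee$, for $a\in\bz$, are the strata of a stratification of $\xx$. The function $h_{\co^3}$ is constant on each of these strata.
\end{lem}

\begin{proof}
The function
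$$
f(L)=\min\bigl(\lambda_1(L)+\tfrac12,\ \ell+\lambda_1(L^\vee)\bigr)=\lambda_1+\min(\tfrac12,\lambda_2)
$$
defines a stratification, by the first expression. By the second, $f$ is an integer exactly when $\lambda_2\leq0$. So $f(L)=a+\frac12$ means $L\in S_a^1$, and $f(L)=\ell+a$ means $L^\vee\in S_a^0$. Finally, $h_{\co^3}(L)=\sum_j\max(-\lambda_j,0)$. This equals $\max(-a,0)$ in the first case and $\max(-a,0)-\ell$ in the second.
\end{proof}

\section{Application to pavings of affine Springer fibers}

\subsection{A technical proposition}

Let $L=(N,u)\in E(i,a,D)$. The matrices $\gamma$ and $\gamma-\gamma_i$ preserve the same lattices, and the second one kills $e_i$. Hence
\begin{equation}\label{stable}
\gamma L\subset L\iff\gamma N\subset N\ \text{ and }\ (\gamma-\gamma_i)u\in N.
\end{equation}
Equations of this shape are handled by the next statement.

\begin{prop}\label{lift}
Let $\delta$ be a diagonal endomorphism of $V_i$ whose diagonal entries are nonzero elements of $\co$. Let $Z$ be a locally closed set of $\delta$-stable lattices $N\subset D$. If $Z$ has a paving adapted to $\delta D$, then
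$$
\{(N,u)\in E(i,a,D)\mid N\in Z,\ \delta u\in N\}
$$
has a paving.
\end{prop}

\begin{proof}
The fiber over $N\in Z$ is the kernel of $\delta$ on $D/N$. It has the same dimension as the cokernel, namely
$$
\dim D/(N+\delta D)=\dim D/\delta D-h_{\delta D}(N).
$$
Over a cell of $Z$, the map $\delta$ is thus an endomorphism of constant rank of a vector bundle, and its kernel is a subbundle. This subbundle is trivial by \cite{quillen,suslin}, so its total space is an affine space. The inverse image of the paving of $Z$ is therefore a paving.
\end{proof}

\subsection{Paving for $\gl_2$}

\begin{lem}\label{gl2}
Let $d=2$. Let $B$ and $C$ be diagonal lattices, and let $A$ be a diagonal lattice or $0$. Then $\{L\in\xx_\gamma\mid A\subset L\subset B\}$ has a paving adapted to $C$.
\end{lem}

\begin{proof}
After translating by a diagonal matrix, we may assume $C=\co^2$. Consider the lattices $L=(N,u)$ of a fixed degree in a stratum $P_{i,a}$. The lattice $N$ has rank one, so the degree determines it. These $L$ thus form the vector space $D_{i,a}/N$. By \eqref{type} they all have the same type, and hence the same value of $h_{\co^2}$.

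By \eqref{lower}, \eqref{upper} and \eqref{stable}, the requirements $A\subset L\subset B$ and $\gamma L\subset L$ amount to conditions that are either independent of $u$ or linear in $u$. They cut out a linear subspace or the empty set.
\end{proof}

\subsection{Paving for $\gl_3$}

\begin{prop}\label{gl3}
Let $d=3$. Let $z\in\co$ be different from $\gamma_1,\gamma_2,\gamma_3$, and put $\theta=\gamma-z$. For every diagonal lattice $B$, the space $Y=\{L\in\xx_\gamma\mid L\subset B\}$ has a paving adapted to $\theta B$.
\end{prop}

\begin{proof}
After translating by a diagonal matrix, we may assume $\theta B=\co^3$. Then $B^\vee=\theta\co^3$, so the image of $Y$ under duality is
$$
Y^\vee=\{L\in\xx_\gamma\mid L\supset\theta\co^3\}.
$$
By Lemma \ref{slices}, any pavings of the sets $Y\cap S_a^1$ and $Y^\vee\cap S_a^0$ yield a paving of $Y$ adapted to $\co^3$. It suffices to pave the intersections of these sets with each $P_{i,a}$. For $L=(N,u)\in P_{i,a}$, formula \eqref{type} shows that $L\in S_a^c$ if and only if $N\subset\vep^c\co^2$.

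\smallskip
(1) \emph{The set $Y\cap S_a^1\cap P_{i,a}$.} It is empty unless $\vep^ae_i\in B$. In that case put $D=D_{i,a}\cap B$ and $\delta=\gamma-\gamma_i$. By \eqref{upper} and \eqref{stable}, the set consists of the $(N,u)\in E(i,a,D)$ such that $\delta u\in N$ and $N$ lies in
$$
Z=\{N\mid\gamma N\subset N,\ N\subset D\cap\vep\co^2\}.
$$
Lemma \ref{gl2} gives a paving of $Z$ adapted to $\delta D$, and Proposition \ref{lift} applies.

\smallskip
(2) \emph{The set $Y^\vee\cap S_a^0\cap P_{i,a}$.} Put $D=D_{i,a}$ and $\theta_i=\gamma_i-z$. The inclusion $L\supset\theta\co^3$ says that $N\supset\theta\co^2$ and $\theta_ie_i\in L$. By \eqref{lower}, the set is empty unless $\vep^{-a}\theta_i\in\co$. In that case, by \eqref{lower} and \eqref{stable}, it consists of the $(N,u)\in E(i,a,D)$ such that $N$ lies in
$$
Z=\{N\mid\gamma N\subset N,\ \theta\co^2\subset N\subset D\cap\co^2\}
$$
and $u$ satisfies the two equations
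$$
\text{(i)}\quad(\gamma-\gamma_i)u\in N,\qquad\qquad\text{(ii)}\quad\vep^{-a}\theta_iu\in N.
$$
Since $\vep^{-a}u\in\co^2$, we have
\begin{equation}\label{key}
\vep^{-a}(\gamma-\gamma_i)u+\vep^{-a}\theta_iu=\theta(\vep^{-a}u)\in\theta\co^2\subset N.
\end{equation}
So (ii) is equivalent to $\vep^{-a}(\gamma-\gamma_i)u\in N$. It follows that (i) implies (ii) if $a\leq0$, and that (ii) implies (i) if $a>0$. The two equations therefore reduce to the single equation $\delta u\in N$, where $\delta=\gamma-\gamma_i$ if $a\leq0$, and $\delta$ is the scalar $\vep^{-a}\theta_i$ if $a>0$. In both cases $\delta$ preserves every $N\in Z$. Lemma \ref{gl2} gives a paving of $Z$ adapted to $\delta D$, and Proposition \ref{lift} applies again.
\end{proof}

\subsection{Paving for $\gl_4$}

\begin{proof}[Proof of Theorem \ref{main}]
Fix a stratum $P_{i,a}$. Put $D=D_{i,a}$, and let $\theta$ be the restriction of $\gamma-\gamma_i$ to $V_i=F^3$. By \eqref{stable},
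$$
\xx_\gamma\cap P_{i,a}=\{(N,u)\in E(i,a,D)\mid\gamma N\subset N,\ \theta u\in N\}.
$$
By Proposition \ref{gl3} with $z=\gamma_i$, the space of $\gamma$-stable lattices $N\subset D$ has a paving adapted to $\theta D$. By Proposition \ref{lift}, $\xx_\gamma\cap P_{i,a}$ has a paving. These pavings combine to a paving of $\xx_\gamma$. Since $\xx_{\geq-m}$ is a union of strata $P_{i,a}$, its intersection with $\xx_\gamma$ is a union of cells and inherits a paving.

Each step of the filtration of $\xx_\gamma$ is a projective variety with a finite paving. Its homology vanishes in odd degrees and has the classes of the closures of the cells as a basis, so it is pure. Passing to the limit gives the purity of $\xx_\gamma$.
\end{proof}

\begin{rem}
The argument does not extend as it stands to $d=5$. Lemma \ref{slices} rests on the fact that, among three integers, either at most one is positive or at most one is nonpositive. In rank four there are types with two entries of each sign. These correspond to the slices singled out as the obstacle at the end of \cite[\S3.3]{chen}.
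\end{rem}

\end{document}
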